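\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The smoothed mean squares of $\Delta(x)$ and $E(T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate $\int_0^\infty\Delta(x)^2e^{-x/T}dx$ up to $o(T^{1/2})$, where $\Delta$ is the error term in the Dirichlet divisor problem. This proves Ivi\'c's conjecture that the remainder $O(T^{2/3+\eps})$ in his formula for this integral is $O(T^{1/2+\eps})$, and shows that its true order is $T^{1/2}$. We also obtain a formula with remainder $O(T^{1/2})$ when $\Delta$ is replaced by the error term $E$ in the second moment of the Riemann zeta function. The Mellin transform of $E^2$ turns out to have a logarithmic branch point. As a consequence, we save a power in mean value theorems of Lau and Tsang and of Lee and Tsang.
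\end{abstract}

\section{Introduction}

Two of the classical error terms of analytic number theory are
\begin{align*}
\Delta(x)&:=\sum_{n\le x}d(n)-x(\log x+2\gamma-1)-\tfrac14,\\
E(x)&:=\int_0^x|\zeta(\hf+it)|^2\,dt-x\Big(\log\frac{x}{2\pi}+2\gamma-1\Big).
\end{align*}
Write $D_0(s):=\sum d(n)^2n^{-s}=\zeta(s)^4/\zeta(2s)$. Cram\'er~\cite{Cr} and Heath-Brown~\cite{HB} found the main terms in
\begin{align*}
\int_0^X\Delta(x)^2\,dx&=\frac{D_0(3/2)}{6\pi^2}X^{3/2}+F_\Delta(X),\\
\int_0^XE(x)^2\,dx&=\frac{2D_0(3/2)}{3\sqrt{2\pi}}X^{3/2}+F_E(X).
\end{align*}
Both remainders are $O(X\log^5X)$, by work of Tong~\cite{To} and Meurman~\cite{Me}; see~\cite{LT2} for smaller powers of the logarithm. They contain secondary terms, which become visible after smoothing. Lau and Tsang~\cite{LT1} proved that
\begin{equation}\label{lt}
\int_0^XF_\Delta(x)\,dx=-\frac{X^2\log^2X}{8\pi^2}+cX^2\log X+O(X^2)
\end{equation}
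for a certain constant $c$, and Lee and Tsang (see the survey~\cite{Ts}) that
\begin{equation}\label{leet}
\int_0^XF_E(x)\,dx=-\frac{3}{\pi^2}X^2\log^2X\log\log X+O(X^2\log^2X).
\end{equation}
With an exponential weight, Ivi\'c~\cite{Iv1} obtained
\begin{equation}\label{iv}
\int_0^\infty\Delta(x)^2e^{-x/T}\,dx=\frac{D_0(3/2)}{8\pi^{3/2}}T^{3/2}+TP_\Delta(\log T)+O(T^{2/3+\eps}),
\end{equation}
where $P_\Delta$ is a quadratic polynomial with leading coefficient $-1/(4\pi^2)$. He conjectured~\cite[\S4]{Iv2} that the exponent $2/3$ can be replaced by $1/2$. The corresponding statement for the circle problem was later proved by Hulse, Kuan, Lowry-Duda and Walker~\cite{HKLW}, by means of the spectral expansion of shifted convolution sums.

Our first result settles Ivi\'c's conjecture in a sharp form. The remainder in~\eqref{iv} is $(\Phi(T)+o(1))T^{1/2}$, where $\Phi$ is an explicit, non-constant, almost periodic function of $\log T$.

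The second result is a formula for $E$ with remainder $O(T^{1/2})$. Here the secondary term is not $T$ times a polynomial in $\log T$. It is given by an integral around a branch point of the Mellin transform of $E^2$, and this branch point accounts for the factor $\log\log X$ in~\eqref{leet}.

Our estimates are uniform enough in complex $T$ to allow the exponential weight to be removed. As a third result we obtain all the secondary terms in~\eqref{lt} and~\eqref{leet}, with a remainder smaller by a power of $X$.

The two error terms are treated together. The Fourier transform of each can be written in terms of
\[
S(z):=\sum_{n\ge1}d(n)e(nz),\qquad e(z):=e^{2\pi iz},
\]
so Parseval's formula turns the mean square into an integral of $|S|^2$ along a curve close to the real axis. This step goes back to the work of Titchmarsh and Atkinson on the fourth moment of $\zeta$ (see \cite[Chapter 7]{Ti} and~\cite{At}). In our case the integral carries a weight which is singular at a cusp. Near that cusp we pass from $S(z)$ to $z^{-1}S(-1/z)$. The difference is a period function in the sense of Lewis and Zagier~\cite{LZ}, and we use the integral representation of Bettin and Conrey~\cite{BC} to show that it is negligible. What is left involves the sums $\sum_nd(n)d(n+h)$ with weights that decay rapidly in $h$, and to these we apply Motohashi's spectral formula~\cite{Mo2}.

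\section{Statement of results}

Let $\frac14+\kappa_j^2$, with $\kappa_j>0$, run over the eigenvalues of an orthonormal basis of Hecke--Maass cusp forms for $SL_2(\Z)$. Let $t_j(n)$ be the Hecke eigenvalues and $H_j(s)=\sum t_j(n)n^{-s}$. As in~\cite{Mo2}, put $\alpha_j=|\rho_j(1)|^2/\cosh\pi\kappa_j$, where $\rho_j(1)$ is the first Fourier coefficient. The numbers $H_j(\hf)$ are real, and by~\cite{Mo1}
\begin{equation}\label{second}
\sum_{\kappa_j\le K}\alpha_jH_j(\hf)^2\sim2\pi^{-2}K^2\log K .
\end{equation}

\begin{theo}\label{td}
As $T\to\infty$,
\[
\int_0^\infty\Delta(x)^2e^{-x/T}\,dx=\frac{D_0(3/2)}{8\pi^{3/2}}T^{3/2}+TP_\Delta(\log T)+\big(\Phi(T)+o(1)\big)T^{1/2},
\]
where
\begin{align*}
\Phi(T)&:=\frac{3D_0(5/2)}{512\pi^{7/2}}-\frac1{8\pi^3}\Re\sum_j\alpha_jH_j(\hf)^2H_j(2+i\kappa_j)\,q(\kappa_j)(4\pi^2T)^{-i\kappa_j},\\
q(\kappa)&:=(1+2i\kappa)\Big(1+\frac{i}{\sinh\pi\kappa}\Big)\Gamma(\hf+i\kappa).
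\end{align*}
The series converges absolutely, and $\Phi$ is not constant.
\end{theo}

Thus the remainder in~\eqref{iv} is $O(T^{1/2})$, and subtracting a multiple of $T^{1/2}$ cannot make it $o(T^{1/2})$.

To state the result for $E$, put
\[
J(s):=2(2\pi)^{1-s}\frac{\zeta(s)^4}{\zeta(2s)}(s-1)\log(s-1),
\]
with the principal branch of the logarithm. The sign $\oint$ denotes integration counterclockwise around the circle $|s-1|=\frac12$, starting and ending at $s=\frac12$.

\begin{theo}\label{te}
There is a polynomial $P_E$ of degree at most $2$ such that, as $T\to\infty$,
\begin{align*}
\int_0^\infty E(x)^2e^{-x/T}\,dx={}&\frac{D_0(3/2)}{2\sqrt2}T^{3/2}+\frac1{2\pi i}\oint J(s)\Gamma(s)T^s\,ds\\
&+TP_E(\log T)+O(T^{1/2}).
\end{align*}
\end{theo}

By Hankel's formula, the integral on the right has an asymptotic expansion
\[
T\Big(R_1(\log T)\log\log T+R_2(\log T)+\sum_{k\ge1}\frac{c_k}{\log^kT}\Big).
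\]
Here $R_1,R_2$ are polynomials of degree at most $2$, and the leading term of $R_1(x)$ is $-6x^2/\pi^2$.

For $f=\Delta$ or $E$ and $\Re s>\frac32$, let
\[
\KK_f(s):=\int_1^\infty f(x)^2x^{-s}\,dx.
\]
The function $\KK_\Delta$ was studied in~\cite{Iv2}. Formula~\eqref{iv} continues it to $\Re s>\frac23$.

\begin{theo}\label{tm}
The functions $\KK_\Delta$ and $\KK_E-J$ continue holomorphically to $\Re s>\frac12$, apart from a simple pole at $s=\frac32$ and a pole of order at most $3$ at $s=1$. They grow at most polynomially in each strip $\frac12+\eps\le\Re s\le2$.
\end{theo}

In particular, $\KK_E$ has no meromorphic continuation to a neighbourhood of $s=1$.

\begin{theo}\label{tr}
There are an absolute constant $\delta>0$ and polynomials $Q_\Delta,Q_E$ of degree at most $2$ such that
\begin{align*}
\int_0^XF_\Delta(x)\,dx&=X^2Q_\Delta(\log X)+O(X^{2-\delta}),\\
\int_0^XF_E(x)\,dx&=\frac1{2\pi i}\oint\frac{J(s)X^{s+1}}{s(s+1)}\,ds+X^2Q_E(\log X)+O(X^{2-\delta}).
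\end{align*}
\end{theo}

We do not compute a value of $\delta$. Below, $C$ and $c$ denote positive absolute constants which may change from line to line, and implied constants may depend on $\eps$.

\section{The Fourier transforms}

Set
\[
p(z):=\frac{\gamma-\log(-2\pi iz)}{-2\pi iz},\qquad g(z):=\frac1{2\pi}\int_{(-1/2)}\frac{\zeta(s)\zeta(1-s)}{\sin\pi s}z^{-s}\,ds.
\]
The function $g$ is holomorphic for $|\arg z|<\pi$. The case $a=0$ of \cite[Theorem~1]{BC} states that
\begin{equation}\label{per}
S(z)=p(z)+\frac14+\frac1zS\Big({-\frac1z}\Big)+g(z)\qquad(\Im z>0).
\end{equation}
Move the line of integration in $g$ to $\Re s=-\frac52$. The only pole crossed is a simple one at $s=-1$. Hence, for $0<\eta\le1$,
\begin{equation}\label{gb}
\frac{g(z)}z\ll\eta^{-C},\quad\frac{d}{dz}\frac{g(z)}z\ll\eta^{-C}\qquad(z\ll1,\ |\arg z|\le\pi-c\eta).
\end{equation}

To each of the two error terms $f$ we attach the following data:
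\[
\begin{array}{c|ccccc}
f&a&\beta&b&w_1(v)&w_2(v)\\ \hline
\Delta&0&2\pi&2\pi&-2\pi/v&v/(2\pi)\\
E&\pi&4\pi^2&1&-1/(e^v-1)&e^v
\end{array}
\]
We take the branch of $\sqrt{w_j'}$ which is positive for $v>0$. Thus
\begin{equation}\label{theta}
\sqrt{w_1'(v)}=\sqrt b\,\frac{\theta(v)}v,
\end{equation}
where $\theta=1$ if $f=\Delta$ and $\theta(v)=v/(2\sinh\frac v2)$ if $f=E$. Both $\theta(v)$ and $w_1(v)+b/v$ are holomorphic for $|v|<2\pi$. For $\Im v>0$ let
\[
G(v):=\int_0^\infty(f(x)-a)e^{ivx}\,dx,
\]
and put
\[
\mathcal R_\eta:=\{v:\Re v\ge0,\ 0<\Im v\le\hf\}\cup\{v:0<|v|\le\hf,\ \Im v\ge\eta|v|\}.
\]

\begin{lemma}\label{lg}
For $j=1,2$ and $v\in\mathcal R_\eta$, write
\begin{equation}\label{G}
G(v)=\frac{i\sqrt{\beta w_j'(v)}}{v}\,S(w_j(v))+r_j(v).
\end{equation}
If $|v|\le3$, then
\[
r_1(v)\ll\eta^{-C}\log\frac4{|v|},\qquad r_1'(v)\ll\frac{\eta^{-C}}{|v|},\qquad\Im w_1(v)\gg\frac{\Im v}{|v|^2}.
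\]
If $\Re v\ge\frac12$, then $r_2(v),r_2'(v)\ll1/|v|$ and $\Im w_2(v)\gg\Im v$.
\end{lemma}

\begin{proof}
The lower bounds for $\Im w_j$ are immediate. If $f=\Delta$, termwise integration gives $-ivG(v)=S(z)-p(z)-\frac14$ with $z=v/(2\pi)$. The claims follow from this, \eqref{per} and~\eqref{gb}.

Now let $f=E$. By Mellin inversion and the functional equation,
\[
S(z)-p(z)=\frac1{2\pi i}\int_{(1/2)}\frac{\zeta(s)\zeta(1-s)}{1+e^{-\pi is}}z^{-s}\,ds.
\]
Taking $z=e^v$ and $s=\frac12-it$, we get the classical formula
\[
\int_0^\infty|\zeta(\hf+it)|^2e^{ivt}\,dt=2\pi e^{v/2}S(e^v)+\lambda(v),
\]
where
\begin{align*}
\lambda(v):={}&-ie^{-v/2}\Big(\gamma-\log2\pi+\frac{\pi i}2-v\Big)\\
&+\int_{\R}|\zeta(\hf+it)|^2\Big(\mathbf 1_{t>0}-\frac1{1-ie^{-\pi t}}\Big)e^{ivt}\,dt.
\end{align*}
The last bracket is $O(e^{-\pi|t|})$ and its real part is odd. So $\lambda$ is holomorphic for $|\Im v|<\pi$, it is bounded for $\Re v\ge0$, $|\Im v|\le1$, and $\Re\lambda(0)=\pi/2$. Subtracting the transform of $\log(t/2\pi)+2\gamma$, we find
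\[
-ivG(v)=2\pi e^{v/2}S(e^v)+\lambda(v)-2\pi p(v)-\pi.
\]
This gives the bounds for $r_2$.

For $r_1$ put $z=e^v-1$, so that $S(e^v)=S(z)$, and apply~\eqref{per}. We have
\[
2\pi\big(e^{v/2}p(z)-p(v)\big)=i\big(\gamma-\log(-2\pi iv)\big)\frac{\theta(v)-1}v-i\frac{\theta(v)}v\log\frac zv .
\]
Therefore
\[
-ivG(v)=\frac{\pi}{\sinh\frac v2}S(w_1(v))+2\pi e^{v/2}g(z)+\lambda_1(v)+\lambda_2(v)\,v\log v,
\]
with $\lambda_1,\lambda_2$ holomorphic for $|v|<\pi$ and $\lambda_1(0)=\lambda(0)-\frac\pi2-\frac i2$. This number is purely imaginary. It is also real, being the limit of $-ivG(v)$ as $v\to0$ along the imaginary axis. Hence $\lambda_1(0)=0$. Finally, $0<\arg z\le\pi-c\eta$ for $v\in\mathcal R_\eta$, so~\eqref{gb} gives the bounds for $r_1$.
\end{proof}

\section{The additive divisor series}

For $h\in\Z$ and $\Re s>1$ let
\[
D_h(s):=\sum_{n\ge1}d(n)d(n+|h|)n^{-s}.
\]
The continuation of such series is due to Takhtadzhyan and Vinogradov~\cite{TV}. We need some uniformity in $h$ and $s$, and we derive it from Motohashi's formula, which we now recall.

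For $\Re z\ge0$ and real $\kappa\ne0$ put
\begin{align*}
I(z;W)&:=\int_0^\infty W(x)x^{-1/2-z}\,{}_2F_1(\hf+z,\hf+z;1+2z;-1/x)\,dx,\\
\nu(\kappa)&:=\frac14\Big(1+\frac i{\sinh\pi\kappa}\Big)\frac{\Gamma(\frac12+i\kappa)^2}{\Gamma(1+2i\kappa)}.
\end{align*}
We write the spectrum as a measure $\mu$ on pairs $(\kappa,t)$, where $t$ is an arithmetic function. Its discrete part gives mass $\alpha_jH_j(\hf)^2$ to each of $(\kappa_j,t_j)$ and $(-\kappa_j,t_j)$. Its continuous part is
\[
\frac2\pi\frac{|\zeta(\frac12+i\kappa)|^4}{|\zeta(1+2i\kappa)|^2}\,d\kappa\quad(\kappa\in\R),\qquad\text{with }\ t(h)=\sum_{mn=h}(m/n)^{i\kappa}.
\]
We have $t(h)\ll h$ uniformly. By~\eqref{second} and standard bounds for $\zeta$, we also have $\int_{|\kappa|\le K}|\nu|\,d\mu\ll K^C$ for $K\ge1$. In this notation, \cite[Theorem~3]{Mo2} states that for $h\ge1$ and $W\in C_c^\infty(0,\infty)$
\begin{equation}\label{mot}
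\begin{split}
\sum_{n\ge1}d(n)d(n+h)W\Big(\frac nh\Big)={}&\int_0^\infty m_h(x)W(x)\,dx+h^{1/2}\int\nu(\kappa)t(h)I(i\kappa;W)\,d\mu\\
&+h^{1/2}\sum_{k\ge6}\frac{\Gamma(k)^2}{\Gamma(2k)}\,\xi_k(h)I(k-\hf;W).
\end{split}
\end{equation}
Here $m_h(x)$ is a linear combination of $\log x\log(x+1)$, $\log(x(x+1))$ and $1$, with coefficients $O(h^2)$. The number $\xi_k(h)$ is a harmonically weighted sum, over the holomorphic eigenforms of weight $2k$, of the $h$-th Hecke eigenvalue times the square of the central value. We use only the standard bound $\xi_k(h)\ll hk^C$.

Fix a smooth function $\psi$ with $\psi(r)=0$ for $r\le2$ and $\psi(r)=1$ for $r\ge3$. Put
\[
\Psi(z):=\frac1z\int\psi'(r)r^{-z}\,dr.
\]
The only singularity of $\Psi$ is a simple pole at $0$ with residue $1$, and $\Psi$ decays rapidly in vertical strips.

\begin{lemma}\label{ld}
For $h\ge1$,
\begin{equation}\label{Dh}
D_h(s)=M_h(s)+h^{1/2-s}\int\nu(\kappa)t(h)\Psi(s-\hf+i\kappa)\,d\mu .
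\end{equation}
The function $M_h$ is holomorphic for $\Re s>0$, apart from a pole of order at most $3$ at $s=1$. It satisfies $M_h(s)\ll(h|s|)^C$ for $\frac14\le\Re s\le2$, $|s-1|\ge\frac18$. The integral is holomorphic for $\Re s>\frac12$, and is $O((h|s|)^C)$ for $\frac12+\eps\le\Re s\le2$.
\end{lemma}

\begin{proof}
Let $r=\frac14(\sqrt x+\sqrt{x+1})^2$, so that $x=r(1-\frac1{4r})^2$. Gauss's quadratic transformation gives
\[
x^{-1/2-z}\,{}_2F_1(\hf+z,\hf+z;1+2z;-1/x)=r^{-1/2-z}\,{}_2F_1\Big(\hf+z,\hf;1+z;\frac1{16r^2}\Big).
\]
The right side is $\sum_{l\ge0}b_l(z)r^{-1/2-z-2l}$, where $b_0=1$ and $|b_l(z)|\le16^{-l}$ for $\Re z\ge0$.

Take $W(x)=\psi(r)x^{-s}$. For $\Re s$ bounded we have
\[
x^{-s}\,dx=r^{-s}(1+e_s(r))\,dr,\qquad e_s^{(m)}(r)\ll_m(1+|s|)^{m+1}r^{-m-1}.
\]
In $I(i\kappa;W)$ we separate the term $\int\psi(r)r^{-s-1/2-i\kappa}dr$. In all the other terms we integrate $r^{-1/2-i\kappa-2l}$ by parts $A$ times. This gives
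\[
I(i\kappa;W)=\Psi(s-\hf+i\kappa)+O_A\big((1+|s|)^{A+1}(1+|\kappa|)^{-A}\big),
\]
where the error term is holomorphic, and obeys this bound, for $\Re s>0$. The functions $I(k-\hf;W)$ with $k\ge6$ are holomorphic and uniformly bounded there.

For fixed $s$ with $\Re s>1$, the same integrations by parts give rapid decay in $\kappa$ when $W$ is smoothly truncated at $x=R$, uniformly in $R$. By dominated convergence, \eqref{mot} therefore holds for our $W$. Multiply it by $h^{-s}$. The left side then differs from $D_h(s)$ by a Dirichlet polynomial of length at most $3h$. In the first term on the right we write $\log(x+1)=\log x+O(1/x)$, which exhibits the pole at $s=1$. This proves~\eqref{Dh} and the claims about $M_h$. The last assertion follows from the decay of $\Psi$.
\end{proof}

We next define the weights with which the series $D_h$ will occur. Fix a smooth function $\chi_1:[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and let $\chi_2=1-\chi_1$. For $\Re s>\frac32$ put
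\[
\omega_h(s):=\frac\beta\pi(2\pi)^{-s}\sum_{j=1}^2\int_0^\infty\chi_j(u)\,w_j'(u)^{1-s}e(hw_j(u))\frac{du}{u^2}.
\]

Let $w=w_j$, let $u>0$ lie in the support of $\chi_j$, and write $\varrho=\min(u,1)$. Then $w'(u)\gg\varrho^{-2}$, and
\begin{equation}\label{slow}
w'(v)=w'(u)\big(1+O(|v-u|/\varrho)\big)\qquad\text{for complex $v$ with }|v-u|\le\varrho/2.
\end{equation}
Suppose that $A(u)$ is smooth and supported in the support of $\chi_j$, and that $A^{(l)}(u)\ll(L/\varrho)^lM(u)$ for $l\le k$, where $L\ge1$. For $h\ne0$, integrating by parts $k$ times gives
\begin{equation}\label{ibp}
\int_0^\infty A(u)e(hw(u))\,du\ll_k\Big(\frac L{|h|}\Big)^k\int\frac{M(u)\,du}{(\varrho w'(u))^k}.
\end{equation}
The boundary terms at $0$ and $\infty$ vanish in each of our applications. Note also that $w'^2u^{-2}(\varrho w')^{-6}$ is integrable over the support of $\chi_j$.

\begin{lemma}\label{lw}
For $h\ne0$, the function $\omega_h$ is holomorphic for $\Re s>0$, and $\omega_h(s)\ll_k|s/h|^k$ for $\frac14\le\Re s\le2$ and every $k\ge6$.

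Put $J_\Delta=0$ and $J_E=J$. Then $D_0\omega_0-J_f$ is holomorphic on $\Re s\ge\frac12$, apart from a pole of order at most $3$ at $s=1$ and a simple pole at $s=\frac32$. It grows at most polynomially for $\frac12\le\Re s\le2$. Its residue at $\frac32$ is
\[
\varsigma_\Delta=\frac{D_0(3/2)}{4\pi^2}\qquad\text{or}\qquad\varsigma_E=\frac{D_0(3/2)}{\sqrt{2\pi}}.
\]
\end{lemma}

\begin{proof}
For $h\ne0$, the integrations by parts in~\eqref{ibp}, with $L=1+|s|$, give both the continuation and the bound.

Let $h=0$. By~\eqref{theta}, the integral with $j=1$ equals
\[
b^{1-s}\Big(\frac1{2s-3}+\int_0^1u^{2s-4}(\theta^{2-2s}-1)\,du+\int_1^2\chi_1u^{2s-4}\theta^{2-2s}\,du\Big).
\]
Since $\theta$ is even and $\theta(0)=1$, this is meromorphic for $\Re s>0$, of polynomial growth, with at most simple poles at $\frac32$ and $\frac12$. Its value at $s=1$ is $-1+\int_1^2\chi_1u^{-2}du=-\int\chi_2u^{-2}du$.

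If $f=\Delta$, the integral with $j=2$ is $(2\pi)^{s-1}\int\chi_2u^{-2}du$. If $f=E$, it is $\int\chi_2e^{(1-s)u}u^{-2}du$. Recall that the exponential integral $\int_1^\infty e^{-zu}u^{-2}du$ equals $z\log z$ plus an entire function, and that its continuation is bounded in the cut strip $|\Re z|\le1$. So for $f=E$ our integral is $(s-1)\log(s-1)$ plus an entire function, which grows at most polynomially for $0\le\Re s\le2$ and takes the value $\int\chi_2u^{-2}du$ at $s=1$.

The logarithmic term contributes exactly $J$ to $D_0\omega_0$. In both cases the rest of $\omega_0$ vanishes at $s=1$, where $D_0$ has a pole of order $4$. The possible pole at $\frac12$ is cancelled by the zero of $1/\zeta(2s)$, and $1/\zeta(2s)$ is holomorphic and of polynomial growth on $\Re s\ge\frac12$. Finally, the residue at $\frac32$ is $\beta(2\pi)^{-5/2}b^{-1/2}D_0(3/2)$.
\end{proof}

By Lemmas~\ref{ld} and~\ref{lw}, the series
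\[
Z(s):=\sum_{h\in\Z}D_h(s)\omega_h(s)
\]
converges, and $Z-J_f$ has all the properties asserted for $\KK_f-J_f$ in Theorem~\ref{tm}.

\section{The mean square}

In this section we compare the two functions
\[
\LL(\tau):=\int_0^\infty f(x)^2e^{-\tau x}\,dx,\qquad\MM(\tau):=\frac1{2\pi i}\int_{(2)}Z(s)\Gamma(s)\tau^{-s}\,ds,
\]
which are holomorphic for $\Re\tau>0$. From now on $\eta:=\Re\tau/|\tau|$. Stirling's formula gives
\begin{equation}\label{Mtriv}
\MM(\tau)\ll\eta^{-C}|\tau|^{-2}.
\end{equation}

\begin{lemma}\label{lm}
For $\Re\tau>0$ and $|\tau|\le1$,
\[
\LL(\tau)=\MM(\tau)+\frac{a^2}\tau+\frac{B}{\sqrt\tau}+O(\eta^{-C}|\tau|^{-\eps}),\qquad B:=\frac{\beta b\,\Gamma(5/2)D_0(5/2)}{16\pi(2\pi b)^{5/2}}.
\]
\end{lemma}

\begin{proof}
Call a quantity \emph{small} if it is $O(\eta^{-C}|\tau|^{-\eps})$. Let $c_0>0$ be a sufficiently small absolute constant. If $|\tau|>(c_0\eta)^8$, then every term in the statement is small, by~\eqref{Mtriv} and the trivial bound $\LL(\tau)\ll(\Re\tau)^{-C}$. So we assume that $|\tau|\le(c_0\eta)^8$.

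Put $v_\pm=u\pm i\tau/2$. For $u\ge0$, both $v_+$ and $\overline{v_-}$ lie in $\mathcal R_\eta$ and have imaginary part $\eta|\tau|/2$. By Parseval's formula,
\[
\LL(\tau)=\frac1\pi\int_0^\infty G(v_+)\overline{G(\overline{v_-})}\,du+2aG(i\tau)+\frac{a^2}\tau .
\]
By Lemma~\ref{lg}, $G(i\tau)$ is small. In the integral we insert $1=\chi_1+\chi_2$, and in the part containing $\chi_j$ we use~\eqref{G} with that value of $j$.

The terms containing two factors $r_j$ are small. For the mixed terms, let
\[
S_1(z):=\sum_{n\ge1}\frac{d(n)e(nz)}{2\pi in}\ll(\Im z)^{-\eps}.
\]
One of the mixed terms is a constant multiple of
\[
\int_0^\infty\frac{\chi_j(u)\overline{r_j(\overline{v_-})}}{v_+\sqrt{w_j'(v_+)}}\,\frac{d}{du}S_1(w_j(v_+))\,du.
\]
By Lemma~\ref{lg} and~\eqref{theta}, the first factor has small supremum and small total variation, and $S_1(w_j(v_+))$ is small. Integration by parts shows that this term is small. The other mixed term is treated in the same way.

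Writing $w=w_j$ and $w_\pm=w(v_\pm)$, we are left with
\begin{equation}\label{exact}
\frac\beta\pi\sum_{j=1}^2\int_0^\infty\chi_j(u)\frac{\sqrt{w'(v_+)}\sqrt{w'(v_-)}}{v_+v_-}S(w_+)S(-w_-)\,du.
\end{equation}
Multiplying out the two series, we write this as
\begin{equation}\label{expand}
\frac\beta\pi\sum_{j=1}^2\sum_{h\in\Z}\sum_{n\ge1}d(n)d(n+|h|)\int_0^\infty\chi_j(u)A_{n,h}(u)e(hw(u))\,du,
\end{equation}
where, with $\pm$ the sign of $h$,
\[
A_{n,h}(u):=\frac{\sqrt{w'(v_+)}\sqrt{w'(v_-)}}{v_+v_-}\,e\big(n(w_+-w_-)\big)\,e\big(h(w_\pm-w(u))\big).
\]
On the other hand, the Mellin integral for $e^{-x}$ shows that $\MM(\tau)$ is given by~\eqref{expand} with $A_{n,h}$ replaced by
\[
A^0_n(u):=\frac{w'(u)}{u^2}e^{-2\pi n\tau w'(u)}.
\]
We must compare these two amplitudes.

Let $y=y(u):=\eta|\tau|w'(u)$. If $c_0$ is small enough, \eqref{slow} gives
\begin{equation}\label{decay}
\Re(\tau w'(v))\ge y/2\qquad\text{for }|v-u|\le2c_0\eta\varrho.
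\end{equation}
Hence $A_n^0\ll w'(u)u^{-2}e^{-\pi ny}$ on the disc of radius $c_0\eta\varrho$ about $u$. By Cauchy's estimates, a bound on this disc allows us to use~\eqref{ibp} with $L=1/\eta$.

Let $u_0=|\tau|^{3/4}$. For $u\le2u_0$, the quantities $\Im w_+$, $-\Im w_-$ and $y$ are all $\gg\eta|\tau|^{-1/2}\ge|\tau|^{-1/4}$. So the part of~\eqref{exact} cut out by the weight $\chi_1(u/u_0)$ is $O(1)$. The same holds for $\MM(\tau)$, where we use~\eqref{ibp} with $k=6$ to sum over $h\ne0$. We may therefore insert the factor $1-\chi_1(u/u_0)$ in both expressions.

For $u\ge u_0$ we have $|\tau|\le c_0\eta\varrho$. The following estimates hold throughout the disc of radius $c_0\eta\varrho$ about $u$. By~\eqref{decay}, both $w_+-w$ and $w-w_-$ have imaginary part at least $y/4$, and both are $O(|\tau|w')$. By~\eqref{slow} and parity in $\tau$,
\[
w_+-w_-=i\tau w'\Big(1+O\Big(\frac{|\tau|^2}{\varrho^2}\Big)\Big),
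\]
and the first factor of $A_{n,h}$ differs from that of $A^0_n$ by the same relative error. Consequently
\begin{equation}\label{diff}
A_{n,h}-A_n^0\ll\frac{w'}{u^2}\Big(|h\tau|w'+\frac{|\tau|^2}{\eta\varrho^2}\Big)e^{-2ny}.
\end{equation}
We also have $\sum_nd(n)d(n+|h|)e^{-2ny}\ll(1+|h|)y^{-1-\eps}$, and $y\gg\eta|\tau|$.

If $h\ne0$, the first term in the bracket of~\eqref{diff} dominates. By~\eqref{ibp} with $k=6$, all such $h$ together contribute
\[
\ll\eta^{-6}|\tau|(\eta|\tau|)^{-1-\eps}\sum_{h\ne0}h^{-4}\sum_{j=1}^2\int_{\operatorname{supp}\chi_j}\frac{w'^2\,du}{u^2(\varrho w')^6}
\]
to the difference, and this is small. The term $h=0$, $j=2$ is small by a direct application of~\eqref{diff}.

For $h=0$, $j=1$ we expand one step further. By~\eqref{theta} and the remark following it, for $u_0\le u\le2$ we have
\begin{align*}
\frac{\sqrt{w'(v_+)}\sqrt{w'(v_-)}}{v_+v_-}&=\frac{w'}{u^2}\Big(1-\frac{\tau^2}{2u^2}+O\Big(|\tau|^2+\frac{|\tau|^4}{u^4}\Big)\Big),\\
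w_+-w_-&=i\tau w'\Big(1-\frac{\tau^2}{4u^2}+O\Big(|\tau|^2+\frac{|\tau|^4}{u^4}\Big)\Big),
\end{align*}
and $w'=b/u^2+O(1)$. It follows that
\begin{align*}
A_{n,0}-A_n^0={}&\frac{b\tau^2}{2u^6}\Big(\frac{\pi bn\tau}{u^2}-1\Big)e^{-2\pi bn\tau/u^2}\\
&+O\Big(\eta^{-2}\Big(\frac{|\tau|^2}{u^4}+\frac{|\tau|^4}{u^8}\Big)e^{-cn\eta|\tau|/u^2}\Big).
\end{align*}
Now $\int_0^\infty u^{-2l}e^{-z/u^2}du=\frac12\Gamma(l-\frac12)z^{1/2-l}$ for $\Re z>0$ and $l\ge1$. So the error term contributes $O(\eta^{-C}|\tau|^{1/2})$ after summation over $n$. We may remove the cutoffs from the main term, since it is exponentially small for $u\le2u_0$ and is dominated by the error term for $u\ge1$. Its integral over $(0,\infty)$ is $\frac1{16}b\tau^2\Gamma(5/2)(2\pi bn\tau)^{-5/2}$. Multiplying by $\beta d(n)^2/\pi$ and summing over $n$ gives $B\tau^{-1/2}$.
\end{proof}

\section{The Laplace transforms}

\begin{proof}[Proof of Theorems~\ref{td} and~\ref{te}]
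We take $\tau=1/T$ in Lemma~\ref{lm} and evaluate $\MM(1/T)$ by moving lines of integration.

In the term $h=0$ we move to $\Re s=\frac12$, using Lemma~\ref{lw}. For the summand $J_f$ the new path includes the circle $|s-1|=\frac12$. The vertical integrals are $o(T^{1/2})$ by the Riemann--Lebesgue lemma.

In the terms $h\ne0$ we insert~\eqref{Dh} and, for each point of the spectrum, move to $\Re s=\frac14$. The rapid decay of $\Gamma$, $\Psi$ and $\omega_h$ justifies all the interchanges, and shows that the new integrals sum to $O(T^{1/4})$. We cross the pole of $M_{|h|}$ at $s=1$ and the pole of $\Psi(s-\frac12+i\kappa)$. The latter contributes $T^{1/2}\int V(\kappa,t)T^{-i\kappa}d\mu$, where
\[
V(\kappa,t):=\nu(\kappa)\Gamma(\hf-i\kappa)\sum_{h\ge1}t(h)h^{i\kappa}(\omega_h+\omega_{-h})(\hf-i\kappa)
\]
is $\mu$-integrable. The continuous part of $\mu$ gives $o(T^{1/2})$, again by the Riemann--Lebesgue lemma. Altogether,
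\begin{equation}\label{all}
\begin{split}
\LL(1/T)={}&\Gamma(\tfrac32)\varsigma_fT^{3/2}+\frac1{2\pi i}\oint J_f(s)\Gamma(s)T^s\,ds\\
&+TP_f(\log T)+\big(\Phi_f(T)+o(1)\big)T^{1/2},
\end{split}
\end{equation}
where $P_f$ is a polynomial of degree at most $2$ and
\[
\Phi_f(T):=B+\sum_j\sum_\pm\alpha_jH_j(\hf)^2\,V(\pm\kappa_j,t_j)T^{\mp i\kappa_j}.
\]
This series converges absolutely, so Theorem~\ref{te} is proved.

Now let $f=\Delta$. Then $P_f$ must be the polynomial in~\eqref{iv}, and $B=3D_0(5/2)/(512\pi^{7/2})$. It remains to compute the other coefficients of $\Phi_f$.

For any fixed $U\ge1$, the proof of~\eqref{all} remains valid with $\chi_j(u/U)$ in place of $\chi_j(u)$, the implied constants now depending on $U$. An almost periodic function which tends to zero vanishes identically. Hence the total coefficient of each $T^{-i\kappa}$ in $\Phi_f$ does not depend on $U$, and we may compute it by letting $U\to\infty$.

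Fix $s=\frac12-i\kappa$. The part of $\omega_h(s)$ with $j=2$ is $O_s(U^{-3}h^{-2})$, by two integrations by parts. In the part with $j=1$ we substitute $x=4\pi^2h/u$. Its contribution to $\omega_h+\omega_{-h}$ is the analytic continuation, from $\Re s>1$, of
\[
4(2\pi)^{2s-5}h^{2s-3}\int_0^\infty\chi_1(Y/x)\,x^{2-2s}\cos x\,dx,\qquad Y:=4\pi^2h/U.
\]
For $Y\ge1$ the continued integral is $O_s(1)$, by repeated integration by parts. For $\Re s<\frac32$ it also equals
\[
-\Gamma(3-2s)\sin\pi s-\int_0^Y\chi_2(Y/x)\,x^{2-2s}\cos x\,dx.
\]
So it is bounded for all $Y>0$, and tends to $-\Gamma(3-2s)\sin\pi s$ as $Y\to0$. Since $\sum|t_j(h)|h^{-2}<\infty$, dominated convergence gives, for $\kappa=\pm\kappa_j$,
\begin{align*}
\lim_{U\to\infty}V(\kappa,t_j)&=-4(2\pi)^{-4-2i\kappa}\nu(\kappa)\Gamma(\hf-i\kappa)\Gamma(2+2i\kappa)\cosh(\pi\kappa)H_j(2+i\kappa)\\
&=-\frac{(4\pi^2)^{-i\kappa}}{16\pi^3}\,q(\kappa)H_j(2+i\kappa).
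\end{align*}
Thus $\Phi_f=\Phi$.

Finally, by the bound of Kim and Sarnak~\cite[Appendix 2]{Ki}, the Satake parameters of $H_j$ at a prime $p$ have modulus at most $p^{7/64}$. The Euler product then gives
\[
|\arg H_j(2+i\kappa)|\le2\log\zeta(\tfrac{121}{64})<2\log\tfrac{121}{57}<\tfrac\pi2,
\]
so $\Re H_j(2+i\kappa)>0$. Hence the terms of $\Phi$ belonging to the same eigenvalue cannot cancel. By~\eqref{second} some $H_j(\hf)$ is non-zero, and so $\Phi$ is not constant.
\end{proof}

\section{The Mellin transforms}

The last two theorems use the uniformity of Lemma~\ref{lm} in $\arg\tau$.

\begin{proof}[Proof of Theorem~\ref{tm}]
For $\Re\tau>0$ put
\[
R(\tau):=\int_1^\infty\Big(f(x)^2-a^2-\frac B{\sqrt{\pi x}}\Big)e^{-\tau x}\,dx-\MM(\tau).
\]
By Lemma~\ref{lm}, $R(\tau)\ll\eta^{-C}|\tau|^{-\eps}$ for $|\tau|\le1$. By~\eqref{Mtriv}, $R(\tau)\ll\eta^{-C}|\tau|^{-2}$ for $|\tau|\ge1$. For $\frac32<\Re s<2$, Mellin inversion gives
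\[
\KK_f(s)-Z(s)-\frac{a^2}{s-1}-\frac{B}{\sqrt\pi\,(s-\frac12)}=\frac1{\Gamma(s)}\int_0^\infty R(\tau)\tau^{s-1}\,d\tau .
\]
The right side is holomorphic for $0<\Re s<2$. For $s=\sigma+it$ with $\frac12\le\sigma\le\frac74$ and $|t|\ge1$, we rotate the path to the ray $\arg\tau=\operatorname{sgn}(t)(\frac\pi2-\frac1{|t|})$. On this ray $\eta\asymp1/|t|$, so the integral is $O(|t|^Ce^{-\pi|t|/2})$. By Stirling's formula the right side grows at most polynomially. Since $\KK_f$ is bounded for $\Re s\ge\frac74$, the theorem follows from the properties of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tr}]
Let $0<\vartheta<1$. Choose a smooth $\phi:[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[1+\vartheta,\infty)$, with $\phi^{(l)}\ll_l\vartheta^{-l}$. For $\frac12\le\Re s\le2$ and every integer $A\ge0$, the function $\tilde\phi(s)=\int_0^\infty\phi(x)x^s\,dx$ satisfies
\[
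\tilde\phi(s)=\frac1{s+1}+O(\vartheta),\qquad\tilde\phi(s)\ll_A\vartheta^{-A}|s|^{-A-1}.
\]
Since $F_f(x)\ll x^{1+\eps}$ by \cite{To} and \cite{Me}, we have
\begin{align*}
\int_0^XF_f(x)\,dx&=\int_1^\infty\big(F_f(x)-F_f(1)\big)\phi(x/X)\,dx+O(X+\vartheta X^{2+\eps})\\
&=\frac1{2\pi i}\int_{(2)}\Big(\KK_f(s)-\frac{\varsigma_f}{s-\frac32}\Big)\tilde\phi(s)X^{s+1}\frac{ds}s+O(X+\vartheta X^{2+\eps}).
\end{align*}
The integrand is regular at $s=\frac32$. We move the line to $\Re s=\frac34$, adding a loop which runs along both sides of $[\frac34,1]$ and circles $s=1$ at distance $\eps$.

By Theorem~\ref{tm}, the vertical integrals are $O(\vartheta^{-A}X^{7/4})$ for a suitable absolute constant $A$. On the loop we replace $\tilde\phi(s)$ by $1/(s+1)$, at a cost of $O(\vartheta X^{2+\eps})$. The meromorphic part of the integrand then gives the residue $X^2Q_f(\log X)$. The part $J_f$ gives the stated integral, up to $O(X^{7/4})$. Taking $\vartheta=X^{-1/(4A+4)}$ completes the proof.
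\end{proof}

\end{document}
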